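\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\xx}{\mathbf x}
\newcommand{\PP}{\mathbf P}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Shortest bicycle paths in Euclidean, spherical and hyperbolic space}
\author{Claude}
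\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the length minimizing bicycle paths in Euclidean, spherical and hyperbolic space, in every dimension and for every bicycle length. Apart from some steady motions, which we treat separately, a bicycle geodesic minimizes exactly up to the first time $T$ for which each of its placements can be exchanged, by a symmetry, with the placement $T$ later. This time is the first zero of an explicit function. The proof is a calibration by quadratic forms on the quaternions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be $\R^n$, the unit sphere $S^n$, or the hyperbolic space $H^n$ of curvature $-1$, with $n\ge2$. Fix $\ell>0$, with $\ell<\pi$ on the sphere. A \emph{placement} of a bicycle is a geodesic segment of length $\ell$, the frame, running from the back wheel $\bb$ to the front wheel $\ff$. In a \emph{bike path} the velocity of $\bb$ is always tangent to the frame, and the \emph{length} of the path is the distance travelled by $\ff$. Reflecting $\ff$ in $\bb$ gives the front wheel $\tilde\ff$ of the \emph{flipped} placement. A bike path is \emph{minimizing} if no shorter one joins its end placements, and is a \emph{geodesic} if its short arcs are minimizing.

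Ardentov, Bor, Le Donne, Montgomery and Sachkov \cite{ABLMS} proved that in $\R^2$ the front track of a minimizing path is straight or is an arc of a non-inflectional elastica. Bor, Jackman and Tabachnikov \cite{BJT} showed that in $\R^n$ one gets Kirchhoff rods. These results identify the geodesics, and so give a necessary condition for minimality. We are after a condition that is also sufficient.

\emph{How long can an arc of a bicycle geodesic be and still minimize?}

Let $\gamma(t)=(\bb(t),\ff(t))$, $t\in\R$, be a geodesic parametrized by length. Call it \emph{steady} if its back wheel has constant speed. For $T>0$ consider the two conditions
\begin{align}
\dist\big(\bb(t),\ff(t+T)\big)&=\dist\big(\bb(t+T),\ff(t)\big)\quad\text{for all }t,\tag{I}\\
\dist\big(\bb(t),\ff(t+T)\big)&=\dist\big(\bb(t+T),\tilde\ff(t)\big)\quad\text{for all }t.\tag{II}
\end{align}
The first says that, for each $t$, some isometry of $M$ exchanges $\gamma(t)$ and $\gamma(t+T)$. The second says that an isometry followed by the flip does so. If $\gamma$ is not steady, let $T(\gamma)$ be the least $T>0$ for which (I) or (II) holds, or $\infty$ if there is none.

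\begin{theorem}\label{thm:1}
Let $\gamma$ be a non-steady bicycle geodesic in $\R^n$, $S^n$ or $H^n$. An arc of $\gamma$ is minimizing if and only if its length is at most $T(\gamma)$. An arc of length less than $T(\gamma)$ is the only minimizing path between its ends.
\end{theorem}

In particular the cut time does not depend on where along $\gamma$ one starts. It is given by the first positive zero of a product $FH$ of two functions, which are quadratic in the solution of a linear ODE with elliptic coefficients; see \eqref{eq:q}, \eqref{eq:FH} and Claim 1 of Section \ref{sec:proof1}. For $\R^n$ there is a shorter formula, Proposition \ref{prop:euclid}.

Along a non-steady geodesic the back wheel reverses direction either once or at equal intervals. Let $\Lambda(\gamma)$ be the length of $\gamma$ between consecutive reversals, with $\Lambda(\gamma)=\infty$ in the first case.

\begin{theorem}\label{thm:2}
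Let $M$ be $\R^n$ or $H^n$.
\begin{enumerate}
\item For a non-steady geodesic, $T(\gamma)$ is determined by {\rm(I)} alone, and
$$\Lambda(\gamma)\le T(\gamma)\le3\Lambda(\gamma).$$
In $\R^n$, $n\ge3$, neither constant can be improved.
\item Two placements with $\dist(\bb_0,\ff_1)\ne\dist(\bb_1,\ff_0)$ are joined by exactly one minimizing path.
\item A geodesic is a metric line, that is, all its arcs are minimizing, if and only if $\ff(t)$ or $\tilde\ff(t)$ is a geodesic of $M$.
\end{enumerate}
\end{theorem}

Thus a shortest path in $\R^3$ can contain three reversals. In $\R^2$ it contains at most two.

The steady geodesics complete the picture. They are the \emph{straight rides} along the line of the frame, the \emph{turns} of the frame in a plane about a fixed back wheel, and, only for $M=S^n$ and $\ell=\pi/2$, some further uniform rotations.

\begin{theorem}\label{thm:3}
A straight ride minimizes forever in $\R^n$ and $H^n$, and exactly up to length $\pi$ in $S^n$. The further uniform rotations minimize exactly up to length $\pi$. A turn minimizes exactly up to the angle $\pi$, unless $M=H^n$ and $\nu:=\cosh\ell>3$. In that case it minimizes exactly up to the unique angle $\theta\in(2\pi/\nu,3\pi/\nu)$ with $\tan(\theta/2)=\nu\tan(\nu\theta/2)$.
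\end{theorem}

\smallskip\noindent{\bf About the proofs.}
Arcs longer than $T(\gamma)$ fail to minimize because a symmetry exchanging two placements produces a second path of the same length between them. The work lies in the converse. It is enough to treat $n=3$, where the relative position of two placements is a quaternion with coefficients in a two-dimensional algebra. From the geodesic we build a family $\cA_s$ of quadratic forms on these quaternions. The form $\cA_s$ vanishes on all arcs of $\gamma$ of a certain length, proportional to $s$. A Cauchy--Schwarz inequality shows that it is negative on all shorter bike paths. The construction works for as long as $FH\ne0$, which is why the two bounds meet. No Jacobian of the exponential map is computed.

\smallskip\noindent{\bf Comparison with earlier work.}
For $\R^2$ the cut times are due to Sachkov \cite{S1,S2}, following Moiseev and Sachkov \cite{MS}; we recover them in Section \ref{sec:euclid}. From those papers we take the use of time-reversing symmetries and the description of an arc by its midpoint and half-length. For $S^2$ with $\ell=\pi/2$ the cut times are due to Boscain and Rossi \cite{BR}. For $S^2$ with other $\ell$, Beschastnyi and Sachkov \cite{BS} obtained upper bounds and left the exact values open; see also the numerical study \cite{SP}. The reduction to three dimensions, the normality of geodesics in $\R^n$, and Theorem \ref{thm:2}(3) for $\R^n$ are in \cite{BJT}, the planar case of the last being in \cite{ABLMS}. To our knowledge the cut times are new for $\R^n$ and $S^n$ with $n\ge3$, for $S^2$ with $\ell\ne\pi/2$, and for $H^n$ with $n\ge2$.

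\section{Wider context}

The placements form the unit tangent bundle $Q$ of $M$, and bike paths are the horizontal curves of a homogeneous sub-Riemannian structure on $Q$. For $M=S^2$ we have $Q\simeq\mathrm{SO}_3$. As $\ell$ varies we get, up to scale, every left-invariant contact sub-Riemannian structure on this group \cite{AB,BS}. For $M=H^2$ we get those on $\mathrm{PSL}_2(\R)$ whose contact plane has indefinite Killing form. For $M=\R^3$ we get the space of positions and orientations used in image analysis, whose geodesics without reversals are studied in \cite{DGDM}.

The usual way to find cut times in problems integrable by elliptic functions is to estimate conjugate times and then apply Hadamard's global inverse function theorem; see the survey \cite{S3}. Calibrating by solutions or subsolutions of the Hamilton--Jacobi equation is the classical alternative. It was used in \cite{WKB} for the metric lines of the planar bicycle. Our forms $\cA_s$ are built in the manner of a solution of a matrix Riccati equation, as the ratio of two solutions of a linear system. The expression \eqref{eq:L} on which they rest has the shape of Sklyanin's Lax matrix \cite{Sk}, although we use none of that theory.

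\section{Ingredients of the proofs}

\subsection{The configuration space}
Rescale $M$ so that $\ell$, $\sin\ell$ or $\sinh\ell$, respectively, becomes the unit of length. The curvature becomes $\kappa=0$, $\sin^2\ell$ or $-\sinh^2\ell$. Put $\nu_0=1$, $\cos\ell$ or $\cosh\ell$, and $\nu=|\nu_0|$, so that
$$\nu^2=1-\kappa .$$
For $\kappa\neq0$, realize $M$ in the quadric $\langle x,x\rangle=1/\kappa$ of Euclidean or Minkowski space. If $\vv$ is the unit tangent to the frame at $\bb$, then $\ff=\nu_0\bb+\vv$ and $\tilde\ff=\nu_0\bb-\vv$.

Along a bike path, $\vv$ can be completed to an orthonormal basis $\vv,\nn_2,\dots,\nn_n$ of $T_\bb M$ satisfying
\begin{equation}\label{eq:frame}
\dot\bb=u\vv,\qquad\dot\vv=-\kappa u\bb+\textstyle\sum_jr_j\nn_j,\qquad\dot\nn_j=-r_j\vv,
\end{equation}
with $u(t)\in\R$ and $r(t)\in\R^{n-1}$. Then $\dot\ff=u(\nu_0\vv-\kappa\bb)+\sum r_j\nn_j$, so the speed of the path is $(u^2+|r|^2)^{1/2}$. The flip changes the signs of $u$ and $r$. It is therefore an isometry of $Q$, as observed for the plane in \cite{ABLMS}.

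For two placements $(\bb_0,\vv_0)$ and $(\bb_1,\vv_1)$ put
$$\xi_0=\langle\vv_0,\bb_1-\bb_0\rangle,\qquad\xi_1=\langle\vv_1,\bb_0-\bb_1\rangle .$$

\begin{lemma}\label{lem:swap}
We have $\dist(\bb_0,\ff_1)=\dist(\bb_1,\ff_0)$ if and only if $\xi_0=\xi_1$, and then an isometry of $M$ exchanges the two placements. We have $\dist(\bb_0,\ff_1)=\dist(\bb_1,\tilde\ff_0)$ if and only if $\xi_0=-\xi_1$, and then an isometry followed by the flip exchanges them.
\end{lemma}

\begin{proof}
The ambient squares of $\ff_1-\bb_0$, $\ff_0-\bb_1$ and $\tilde\ff_0-\bb_1$ are a common constant plus $-2\xi_1$, $-2\xi_0$ and $2\xi_0$, respectively. This gives the two equivalences. An ordered pair of placements is determined up to isometry by the Gram matrix of $\bb_0,\vv_0,\bb_1,\vv_1$ (of $\bb_1-\bb_0,\vv_0,\vv_1$ if $\kappa=0$), hence by $\dist(\bb_0,\bb_1)$, $\langle\vv_0,\vv_1\rangle$, $\xi_0$ and $\xi_1$. Reversing the order exchanges $\xi_0$ and $\xi_1$, and flipping both placements changes their signs. Neither operation affects the other two numbers.
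\end{proof}

\subsection{Geodesics}
We use the following standard facts \cite{ABB}. In a complete sub-Riemannian manifold any two points are joined by a minimizer. Each minimizer is a normal or an abnormal extremal of the maximum principle. Short arcs of normal extremals minimize.

On the frame bundle of $M$, let $U$ be translation along $\vv$, let $V_j$ be rotation of $\vv$ towards $\nn_j$, and let $N_j$ be translation along $\nn_j$. Then $[V_j,U]=N_j$, $[U,N_j]=\kappa V_j$ and $[V_j,N_l]=-\delta_{jl}U$, while $[V_j,V_l]$ is tangent to the fibres over $Q$. So the corresponding momenta $h,m_j,p_j$ of an extremal obey
$$\dot h=p\cdot r,\qquad\dot m=-up,\qquad\dot p=\kappa um-hr .$$
For a normal extremal $h=u$ and $m=r$, which gives
\begin{equation}\label{eq:geod}
\dot u=p\cdot r,\qquad\dot r=-up,\qquad\dot p=-\nu^2ur .
\end{equation}
For an abnormal one $h=0$, $m=0$ and $p\ne0$, so $u=0$. A minimizer with fixed back wheel moves $\vv$ along a great circle, and so solves \eqref{eq:geod} with $p=0$. Thus the geodesics are exactly the paths given by \eqref{eq:frame} and \eqref{eq:geod}. In particular they are real analytic.

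\begin{lemma}\label{lem:unique}
A proper subarc of a minimizing path is the only minimizer between its ends.
\end{lemma}

\begin{proof}
Replacing the subarc by another minimizer gives a minimizing path, analytic when parametrized by length, which agrees with the original one on an interval.
\end{proof}

By \eqref{eq:geod}, $\ddot u=-(\nu^2|r|^2+|p|^2)u$. If $u$ is constant, then either $u=0$, or $p=0$ and $\nu r=0$; in both cases $r$ is constant. These are the steady geodesics listed in the introduction. Next we describe the others. Below $\sn,\cn,\dn$ are the Jacobi functions of modulus $k\in[0,1]$, and $K$ is their quarter period, with $K=\infty$ for $k=1$.

\begin{lemma}\label{lem:param}
Up to the flip and an affine change of time, a non-steady geodesic has
\begin{equation}\label{eq:param}
u=a\sn t,\qquad r=\mu\dn t\;e_2-a\lambda\cn t\;e_3,
\end{equation}
where $e_2,e_3$ are constant and orthonormal, and
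$$a>0,\qquad k=\nu a\le1,\qquad\lambda,\mu\ge0,\qquad\lambda^2+\nu^2\mu^2=1 .$$
(If $n=2$, one of the two terms of $r$ is absent.) All such paths are geodesics, of speed $c=(a^2\lambda^2+\mu^2)^{1/2}$. If $k=1$ then $p=\nu r$.
\end{lemma}

\begin{proof}
The quantity $E=\nu^2|r|^2+|p|^2+2\nu^2u^2$ is conserved. Hence $\ddot u=-(E-2\nu^2u^2)u$ and $2\nu^2u^2\le E$ for all time. A non-constant solution with this bound oscillates in the central well of the potential or runs along its separatrix. After our normalizations it is $a\sn t$, with $k=\nu a\le1$ and $E=1+k^2$.

For this $u$, the last two equations of \eqref{eq:geod} are linear, and are solved by
$$r=x\dn t+ay\cn t,\qquad p=\nu^2ax\cn t+y\dn t,\qquad x,y\in\R^{n-1}.$$
For $k<1$ this is the general solution. The equation $\dot u=p\cdot r$ then amounts to $x\cdot y=0$ (take $t=K$) and $\nu^2|x|^2+|y|^2=1$. Put $\mu=|x|$ and $\lambda=|y|$. For $k=1$, at $t=0$ we have $|p-\nu r|^2=E-2\nu\dot u=0$. So the solution has the same form, with $y=0$ and $\nu|x|=1$.
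\end{proof}

From now on non-steady geodesics are parametrized as in \eqref{eq:param}. Each geodesic lies in a totally geodesic subspace of dimension at most $3$.

\subsection{Quaternions}
Let $\A=\R[\eps]$ with $\eps^2=\kappa$. Write $x=x^\bullet+\eps x^\circ$ with $x^\bullet,x^\circ\in\R$, and put
$$x\wedge y=x^\bullet y^\circ-x^\circ y^\bullet .$$
We use quaternions $X=X_0+X_1\qi+X_2\qj+X_3\qk$ with coefficients in $\A$ (the dual quaternions when $\kappa=0$). Let $\bar X$ be the quaternionic conjugate, let $X^*$ be the result of $\eps\mapsto-\eps$, and let $X\cdot Y=\sum X_aY_a\in\A$. Pure quaternions are identified with $\A^3$, with its cross product.

Identify the three-dimensional space $M^3$ of curvature $\kappa$ with the component of $1$ in the set of $y_0+\eps\mathbf y$, where $y_0\in\R$, $\mathbf y\in\R^3$ and $y_0^2+\kappa|\mathbf y|^2=1$. The group $G=\{g:g\bar g=1\}$ acts on it by $y\mapsto gy\bar g^*$, and doubly covers its group of rigid motions. The base placement $\bb=1$, $\vv=\eps\qi$ has stabilizer $\{e^{\psi\qi}:\psi\in\R\}$. The moving frames \eqref{eq:frame} lift to the curves in $G$ with
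\begin{equation}\label{eq:g}
\dot g=\tfrac12g\Omega,\qquad\Omega=\eps u\,\qi+w_2\qj+w_3\qk,\qquad(r_2,r_3)=(w_3,-w_2).
\end{equation}

If two placements have lifts $g_0,g_1$ and $L=g_0^{-1}g_1$, then $\xi_0$ is the coefficient of $\eps\qi$ in $L\bar L^*$. This coefficient is $2(L_0\wedge L_1+L_2\wedge L_3)$. Replacing $L$ by $\bar L$ gives $\xi_1$, so
\begin{equation}\label{eq:xi}
\xi_0-\xi_1=4L_0\wedge L_1,\qquad\xi_0+\xi_1=4L_2\wedge L_3 .
\end{equation}

\subsection{The functions $F$ and $H$}
For the geodesic \eqref{eq:param} we have $u=a\sn$, $w_2=a\lambda\cn$, $w_3=\mu\dn$. Let $g$ be its lift with $g(0)=1$. Put
$$\theta_1=\lambda-\eps\mu,\qquad\theta_2=\nu^2\mu+\eps\lambda,\qquad\PP=a\sn\,\qi+a\theta_2\cn\,\qj-\theta_1\dn\,\qk .$$
From $\nu^2+\kappa=1=\lambda^2+\nu^2\mu^2$ we get
\begin{equation}\label{eq:theta}
\nu^2\theta_1+\eps\theta_2=\lambda,\quad\theta_2-\eps\theta_1=\mu,\quad\lambda\theta_1+\mu\theta_2=1,\quad\lambda\theta_2-\nu^2\mu\theta_1=\eps .
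\end{equation}
It follows that $\dot\PP=\PP\times\Omega$. (The vector $\PP$ is the momentum, seen from the bicycle.) Note that $P_1=u$, $P_2^\circ=w_2$ and $P_3^\circ=w_3$.

The vector $\ee=g^{-1}\qi g$ also satisfies $\dot\ee=\ee\times\Omega$. Since $\ee(0)=\qi$, we have $\ee\cdot\ee=1$ and $\ee\cdot\PP=0$ for all time. Write
$$\ee=q_0\qi-q_3\qj+q_2\qk,\qquad q_1=\ee\cdot\Omega=\eps uq_0+w_3q_2-w_2q_3 .$$
Then $(q_0,q_1,q_2,q_3)$ starts at $(1,0,0,0)$ and solves
\begin{equation}\label{eq:q}
\begin{aligned}
\dot q_0&=-w_2q_2-w_3q_3,&\qquad\dot q_2&=w_2q_0+\eps uq_3,\\
\dot q_1&=\eps\dot uq_0+\dot w_3q_2-\dot w_2q_3,&\dot q_3&=w_3q_0-\eps uq_2 .
\end{aligned}
\end{equation}
Define the real functions
\begin{equation}\label{eq:FH}
F=q_0\wedge q_1,\qquad H=q_3\wedge q_2 .
\end{equation}
Near $s=0$, \eqref{eq:q} gives $F(s)=as+O(s^2)$ and $H(s)=\frac13ac^2s^4+O(s^5)$. Let $s_*\in(0,\infty]$ be the first positive zero of $FH$. Both functions are positive on $(0,s_*)$.

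\section{The proof of Theorem \ref{thm:1}}\label{sec:proof1}

The arc of $\gamma$ over $[\tau-s,\tau+s]$ has length $2cs$. We split the theorem into three claims. Its last sentence then follows from Lemma \ref{lem:unique}.

\medskip\noindent{\bf Claim 1} (The exchange time). Condition (I) holds for $T=2cs$ if and only if $F(s)=0$, and (II) holds if and only if $H(s)=0$. Hence $T(\gamma)=2cs_*$.

\medskip\noindent{\bf Claim 2} (Long arcs). No arc with $s>s_*$ is minimizing.

\medskip\noindent{\bf Claim 3} (Short arcs). Every arc with $s\le s_*$ is minimizing.

\subsection{Proof of Claim 1}
Write $S,C,D$ for $\sn s,\cn s,\dn s$, write $\sigma_1,\sigma_2,\sigma_3$ for $\sn\tau,\cn\tau,\dn\tau$, and let $\Delta=1-k^2S^2\sigma_1^2>0$.

\begin{lemma}\label{lem:tau}
Fix $s$. Let $\xx=x_0\qi-x_3\qj+x_2\qk\in\A^3$ satisfy $\xx\cdot\PP(s)=0$, and put $x_1=\xx\cdot\Omega(s)$. Then $X(\tau)=\Delta^{-1/2}(x_0+\sigma_1x_1\qi+\sigma_2x_2\qj+\sigma_3x_3\qk)$ solves
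\begin{equation}\label{eq:tau}
2\,\partial_\tau X=X\,\Omega(\tau+s)-\Omega(\tau-s)\,X .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_0=aSx_0$, $Y_1=x_1$, $Y_2=Dx_2$, $Y_3=aCx_3$. The hypotheses say that $Y_0=\theta_1Y_2+\theta_2Y_3$ and $Y_1=\eps Y_0+\mu Y_2-\lambda Y_3$. By \eqref{eq:theta} they give
\begin{equation}\label{eq:Y}
Y_0=\theta_1Y_2+\theta_2Y_3,\qquad Y_1=\theta_2Y_2-\nu^2\theta_1Y_3,
\end{equation}
and then
\begin{equation}\label{eq:four}
\begin{aligned}
\nu^2Y_0+\eps Y_1&=\lambda Y_2+\nu^2\mu Y_3,&\qquad Y_1-\eps Y_0&=\mu Y_2-\lambda Y_3,\\
\lambda Y_0+\mu Y_1&=Y_2+\eps Y_3,&\nu^2\mu Y_0-\lambda Y_1&=\nu^2Y_3-\eps Y_2 .
\end{aligned}
\end{equation}
By the addition formulas, $\Omega(\tau\pm s)=\Omega^e\pm\Omega^o$, where
\begin{align*}
\Delta\,\Omega^e&=(\eps a\sigma_1CD,\ a\lambda\sigma_2C,\ \mu\sigma_3D),\\
\Delta\,\Omega^o&=(\eps aS\sigma_2\sigma_3,\ -a\lambda\sigma_1\sigma_3SD,\ -\mu k^2\sigma_1\sigma_2SC).
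\end{align*}
With $\mathbf X$ the pure part of $X$, equation \eqref{eq:tau} reads
$$\partial_\tau X_0=-\mathbf X\cdot\Omega^o,\qquad\partial_\tau\mathbf X=\mathbf X\times\Omega^e+X_0\Omega^o .$$
Also
$$\partial_\tau\big[\Delta^{-1/2}(1,\sigma_1,\sigma_2,\sigma_3)\big]=\Delta^{-3/2}\big(k^2S^2\sigma_1\sigma_2\sigma_3,\ \sigma_2\sigma_3,\ -D^2\sigma_1\sigma_3,\ -k^2C^2\sigma_1\sigma_2\big).$$
Substitute, and recall that $k^2=\nu^2a^2$. Up to sign, the four components of \eqref{eq:tau} are the four equations \eqref{eq:four}, read row by row, multiplied by $\Delta^{-3/2}$ and by $aS\sigma_1\sigma_2\sigma_3$, $\sigma_2\sigma_3$, $D\sigma_1\sigma_3$, $aC\sigma_1\sigma_2$, respectively.
\end{proof}

\begin{proposition}
The relative position $L(\tau,s)=g(\tau-s)^{-1}g(\tau+s)$ of the ends of an arc is
\begin{equation}\label{eq:L}
L(\tau,s)=\Delta^{-1/2}\big(q_0(s)+\sigma_1q_1(s)\qi+\sigma_2q_2(s)\qj+\sigma_3q_3(s)\qk\big).
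\end{equation}
\end{proposition}

\begin{proof}
Both sides solve \eqref{eq:tau}, by \eqref{eq:g} and Lemma \ref{lem:tau}. From $\Omega(-t)=-\qi\Omega(t)\qi^{-1}$ we get $g(-t)=\qi g(t)\qi^{-1}$. Hence $L(0,s)=-\qi\,\ee(s)=q_0+q_2\qj+q_3\qk$, so the two sides agree at $\tau=0$.
\end{proof}

By \eqref{eq:xi}, the ends of the arc satisfy
\begin{equation}\label{eq:factor}
\xi_0-\xi_1=\frac{4\sigma_1}{\Delta}F(s),\qquad\xi_0+\xi_1=-\frac{4\sigma_2\sigma_3}{\Delta}H(s).
\end{equation}
Claim 1 now follows from Lemma \ref{lem:swap}. \qed

\subsection{Proof of Claim 2}
An arc with $s>s_*$ contains, as a proper subarc, an arc over $[\tau-s_*,\tau+s_*]$ with $u(\tau)\dot u(\tau)\ne0$. By Claim 1 and Lemma \ref{lem:swap}, an isometry $\Psi$ of $Q$ exchanges the ends of this subarc. So $t\mapsto\gamma(\tau+t)$ and $t\mapsto\Psi\gamma(\tau-t)$, for $|t|\le s_*$, have the same ends and the same speed.

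The back wheel velocity of the first path is $u(\tau+t)$. That of the second is $-u(\tau-t)$ in case (I) and $u(\tau-t)$ in case (II). By the choice of $\tau$ the two paths differ. By Lemma \ref{lem:unique} the long arc is not minimizing. \qed

\subsection{The quadratic forms}
To prove Claim 3 we use a second solution of \eqref{eq:q}. The vector $\ee\times\PP$ obeys the same equation as $\ee$ and is orthogonal to $\ee$ and $\PP$. Write
$$\ee\times\PP=\pi_0\qi-\pi_3\qj+\pi_2\qk,\qquad\pi_1=(\ee\times\PP)\cdot\Omega,\qquad W_{ab}=\pi_aq_b-\pi_bq_a .$$
Then $(\pi_0,\dots,\pi_3)$ solves \eqref{eq:q}. We have $(\ee\times\PP)\times\ee=\PP$, and therefore also
$$\pi_1\,\ee-q_1\,(\ee\times\PP)=\PP\times\Omega=\dot\PP .$$
In components these two identities give
\begin{equation}\label{eq:W}
\begin{aligned}
W_{23}&=u,&\qquad W_{02}^\circ&=-w_2,&\qquad W_{03}^\circ&=-w_3,\\
W_{01}&=-\dot u,&W_{12}^\circ&=\dot w_3,&W_{13}^\circ&=-\dot w_2 .
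\end{aligned}
\end{equation}

Let $0<s<s_*$, and evaluate all of these functions at $s$. As $F$ and $H$ are nonzero, both $(q_0,q_1)$ and $(q_2,q_3)$ are bases of $\A$ over $\R$. So every quaternion is uniquely of the form
$$X=(z_0q_0+z_1q_1)+(z_2q_2+z_3q_3)\qj,\qquad z_a\in\C=\R+\R\qi .$$
Define
$$A_sX=(z_0\pi_0+z_1\pi_1)+(z_2\pi_2+z_3\pi_3)\qj,\qquad\cA_s(X)=(A_sX\cdot X)^\circ .$$
Since $W_{01}$ and $W_{23}$ are real, the real-linear map $A_s$ is symmetric for the form $(X\cdot Y)^\circ$. Also $\cA_s(Xe^{\psi\qi})=\cA_s(X)$, so $\cA_s$ is well defined on placements.

\begin{lemma}\label{lem:zero}
$\cA_s(L(\tau,s))=0$ for all $\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $A_sL=\Delta^{-1/2}(\pi_0+\sigma_1\pi_1\qi+\sigma_2\pi_2\qj+\sigma_3\pi_3\qk)$. By Lemma \ref{lem:tau}, both $L$ and $A_sL$ solve \eqref{eq:tau}, and this equation preserves dot products. At $\tau=0$ their dot product is $(\ee\times\PP)\cdot\ee=0$.
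\end{proof}

Let $\cB_s=-\partial_s\cA_s$, the derivative being taken with $X$ fixed. Put
$$y_2=w_2z_0-\dot w_3z_1,\qquad y_3=w_3z_0+\dot w_2z_1 .$$

\begin{lemma}\label{lem:B}
We have
$$\cB_s(X)=|y_2|^2+|y_3|^2+\dot u^2|z_1|^2+|w_2z_2+w_3z_3|^2+u^2(|z_2|^2+|z_3|^2).$$
Moreover, if $\tilde\Omega=\eps\tilde u\,\qi+\tilde w\qj$ with $\tilde u\in\R$ and $\tilde w\in\C$, then
$$(A_sX\cdot X\tilde\Omega)^\circ=\tilde u\,\mathfrak p+\re(\overline{\tilde w}\,\mathfrak m),$$
where $\mathfrak p=\dot u\im(\bar z_0z_1)+u\im(\bar z_2z_3)$ and $\mathfrak m=\bar y_2z_2+\bar y_3z_3$.
\end{lemma}

\begin{proof}
The map $A_s$ is given by two symmetric real-linear maps of $\A$. One acts on the coefficients of $1,\qi$ and sends $q_0,q_1$ to $\pi_0,\pi_1$. The other acts on those of $\qj,\qk$ and sends $q_2,q_3$ to $\pi_2,\pi_3$. Write \eqref{eq:q} as $\dot q_a=\sum_dM_{ad}q_d$. Differentiating $Aq_a=\pi_a$ and using symmetry, we find for $a,b$ in the same pair that
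$$\big((\dot Aq_a)q_b\big)^\circ=(\dot\pi_aq_b-\dot q_a\pi_b)^\circ=\textstyle\sum_d(M_{ad}W_{db})^\circ .$$
By \eqref{eq:W}, the matrices of $-\dot A$ in the bases $(q_0,q_1)$ and $(q_2,q_3)$ are therefore
$$\begin{pmatrix}w_2^2+w_3^2&w_3\dot w_2-w_2\dot w_3\\w_3\dot w_2-w_2\dot w_3&\dot u^2+\dot w_2^2+\dot w_3^2\end{pmatrix},\qquad\begin{pmatrix}w_2^2+u^2&w_2w_3\\w_2w_3&w_3^2+u^2\end{pmatrix}.$$
This is the first formula.

For the second, note that $A_sX\cdot X\tilde\Omega=(\bar XA_sX)\cdot\tilde\Omega$. With $(\zeta_0,\dots,\zeta_3)=(z_0,z_1,z_2\qj,z_3\qj)$, the pure part of $\bar XA_sX$ is the pure part of $-\sum_{a<b}W_{ab}\bar\zeta_a\zeta_b$. Here $\bar\zeta_0\zeta_1=\bar z_0z_1$ and $\bar\zeta_2\zeta_3=z_2\bar z_3$, while $\bar\zeta_a\zeta_b=\bar z_az_b\qj$ for $a\le1<b$. By \eqref{eq:W}, the coefficient of $\qi$ is the real number $\mathfrak p$, and the coefficient of $\eps$ in the $\qj,\qk$ part is $\mathfrak m\qj$.
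\end{proof}

The next inequality is the main step.

\begin{lemma}\label{lem:ineq}
$4c^2(\mathfrak p^2+|\mathfrak m|^2)\le\cB_s(X)^2$ for every quaternion $X$.
\end{lemma}

\begin{proof}
The vector $w=(w_2,w_3)$ has only isolated zeros, so by continuity we may assume $w\ne0$. For $x=(x_2,x_3)\in\C^2$ put
$$x_\parallel=(w_2x_2+w_3x_3)/|w|,\qquad x_\perp=(w_2x_3-w_3x_2)/|w| .$$
Since $u^2+|w|^2=c^2$ is constant, $y_\perp=-u\dot uz_1/|w|$. Also $y_\parallel$ is $|w|z_0$ plus a real multiple of $z_1$. Define $\alpha,\beta\in\C^2$ by
$$\alpha=\big(y_\parallel,\ -c\dot uz_1/|w|\big),\qquad\beta=\big(cz_\parallel,\ uz_\perp\big).$$
Then
$$\cB_s(X)=|\alpha|^2+|\beta|^2,\qquad c\,\mathfrak m=\bar\alpha_1\beta_1+\bar\alpha_2\beta_2,\qquad c\,\mathfrak p=\im(\bar\beta_1\beta_2)-\im(\bar\alpha_1\alpha_2).$$
Pass to the unitary coordinates $\alpha_\pm=(\alpha_1\pm\qi\alpha_2)/\sqrt2$, and likewise $\beta_\pm$. Put $R_1=|\alpha_+|^2+|\beta_-|^2$ and $R_2=|\beta_+|^2+|\alpha_-|^2$. Then $\cB_s(X)=R_1+R_2$ and $2c\,\mathfrak p=R_1-R_2$. By Cauchy--Schwarz,
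$$c^2|\mathfrak m|^2=|\bar\alpha_+\beta_++\bar\alpha_-\beta_-|^2\le R_1R_2 .$$
Finally $(R_1-R_2)^2+4R_1R_2=(R_1+R_2)^2$.
\end{proof}

\begin{lemma}\label{lem:start}
$\cA_s(1)<0$ for $0<s<s_*$.
\end{lemma}

\begin{proof}
For $X=1$ we have $z_0=q_1^\circ/F$, $z_1=-q_0^\circ/F$ and $z_2=z_3=0$. By \eqref{eq:q}, $q_1^\circ=as+O(s^2)$ and $q_0^\circ=O(s^2)$. So $z_0\to1$ and $z_1\to0$ as $s\to0$. Hence $\cA_s(1)=z_0\pi_0^\circ+z_1\pi_1^\circ$ tends to $\pi_0^\circ(0)=0$. By Lemma \ref{lem:B}, $\cB_s(1)$ is nonnegative and tends to $|w(0)|^2=c^2>0$. Integrating in $s$ gives the result.
\end{proof}

\subsection{Proof of Claim 3}
By continuity of the distance we may assume $s<s_*$. First let $n=3$. Suppose a bike path of length less than $2cs$ joins $\gamma(\tau-s)$ to $\gamma(\tau+s)$. Parametrize it over $[\eta,s]$, for some small $\eta>0$, with speed at most $2c$. Lift it as in \eqref{eq:g} and translate on the left. We get a curve $X(t)$ with
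$$X(\eta)=1,\qquad X(s)=L(\tau,s)e^{\psi\qi},\qquad\dot X=\tfrac12X\tilde\Omega,\qquad\tilde u^2+|\tilde w|^2\le4c^2 .$$
By the symmetry of $A_t$ and Lemmas \ref{lem:B} and \ref{lem:ineq}, for almost every $t$,
$$\frac{d}{dt}\cA_t(X(t))=-\cB_t(X)+(A_tX\cdot X\tilde\Omega)^\circ\le-\cB_t(X)+2c\sqrt{\mathfrak p^2+|\mathfrak m|^2}\le0 .$$
So $\cA_s(L(\tau,s))\le\cA_\eta(1)<0$ by Lemma \ref{lem:start}. This contradicts Lemma \ref{lem:zero}.

For $n=2$, embed $M$ in $M^3$. For $n>3$, the geodesic $\gamma$ lies in a totally geodesic $3$-space, and a minimizer joining the ends of the arc lies in a possibly different one. Both spaces contain the two end placements. So an isometry of $M$ fixing these placements carries the second space to the first, and the case $n=3$ applies. This proves Claim 3 and Theorem \ref{thm:1}. \qed

\section{The proof of Theorem \ref{thm:2}}

In this section $\kappa\le0$.

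\subsection{$F$ vanishes first}
For $x\in\A$ put $N(x)=x\wedge\eps x=(x^\bullet)^2-\kappa(x^\circ)^2\ge0$. This is the determinant of multiplication by $x$. So $N$ is multiplicative and $xz\wedge yz=N(z)\,x\wedge y$. We need two identities:
\begin{align}
\dot H&=F+u\big(N(q_2)+N(q_3)-N(q_0)\big),\label{eq:Hdot}\\
(1-2\kappa)\,uF&=\dot uH+N(q_1)+\nu^2u^2N(q_0).\label{eq:uF}
\end{align}
The first follows from \eqref{eq:q} and the definition of $q_1$. For the second take $\xx=\ee$ in Lemma \ref{lem:tau}, so that $Y_0\wedge Y_1=uF$ and $Y_2\wedge Y_3=-\dot uH$, and wedge the first two equations of \eqref{eq:four} together.

\begin{proposition}\label{prop:first}
For $\kappa\le0$, $s_*$ is the first positive zero of $F$, and $K\le s_*\le3K$.
\end{proposition}

\begin{proof}
Suppose $H$ has a first positive zero $s_1$, so that $\dot H(s_1)\le0$. We claim that $u\le0$ and $F\le0$ at $s_1$. If $u(s_1)=0$ this follows from \eqref{eq:Hdot}, so assume $u(s_1)\ne0$.

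Since $q_3\wedge q_2=0$ at $s_1$, we can write $q_2=Z\cos\chi$ and $q_3=Z\sin\chi$ with $Z\in\A$. By \eqref{eq:Y},
$$uq_0=(m_1-\eps m_2)Z,\qquad q_1=(\nu^2m_2+\eps m_1)Z,$$
where $m_1=\lambda D\cos\chi+\nu^2\mu aC\sin\chi$ and $m_2=\mu D\cos\chi-\lambda aC\sin\chi$ are real. Hence, using \eqref{eq:Hdot},
$$uF=(m_1^2+\nu^2m_2^2)N(Z),\qquad u\dot H=(m_2^2+u^2)N(Z).$$
Now $N(x)\ge(x^2)^\bullet$ and $q_0^2+q_2^2+q_3^2=1$. So $N(q_0),N(q_2),N(q_3)$ are not all zero, and $N(Z)>0$. Thus $u\dot H>0$, which forces $u<0$, and then $F\le0$. The claim follows.

So $F$ has a zero in $(0,s_1]$, which proves the first assertion. The claim also shows that $H>0$ on $(0,2K)$. On $(0,K)$ the functions $u,\dot u,H$ are all positive, so $F>0$ there by \eqref{eq:uF}. If $k<1$, then at $3K$ we have $\dot u=0$ and $u<0$, so $F\le0$ there by \eqref{eq:uF}.
\end{proof}

Since $\Lambda(\gamma)=2cK$, this and Claim 1 prove part (1) of the theorem, except for the sharpness of the constants.

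\subsection{The Euclidean formula}\label{sec:euclid}
For $\kappa=0$ we have $u=k\sn$ and $\lambda^2+\mu^2=1$. Put $\rho^2=\lambda^2+k^2\mu^2$, and let $y$ be the solution of Lam\'e's equation
\begin{equation}\label{eq:lame}
\ddot y=(2u^2-c^2)y
\end{equation}
with $y(0)=0$ and $\dot y(0)=(1-k^2)\lambda\mu/\rho$.

\begin{proposition}\label{prop:euclid}
In $\R^n$, $T(\gamma)$ is $2c$ times the first positive zero of
$$\rho^2F(s)=\dot u\int_0^su^2\,dt+u(\rho^2-u^2-\rho^2y^2)+\dot y(u\dot y-\dot uy).$$
\end{proposition}

\begin{proof}
We may take $n=3$. By \eqref{eq:frame} and \eqref{eq:geod}, the vector $\mathbf p=u\vv+\sum p_j\nn_j$ is constant, of length $\rho$, and $\ddot\vv=-u\mathbf p+(2u^2-c^2)\vv$. In a suitable orthonormal basis beginning with $\mathbf p/\rho$ and $\vv(0)$ we thus have $\vv=(u/\rho,x,y)$, where $x$ is an even solution of \eqref{eq:lame}. The value of $\dot y(0)$ comes from $|\dot\vv(0)|=c$. By \eqref{eq:factor},
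$$\big\langle\bb(\tau+s)-\bb(\tau-s),\ \vv(\tau+s)+\vv(\tau-s)\big\rangle=4\sigma_1F(s)/\Delta .$$
Differentiating at $\tau=0$ gives $F=ux^2+\rho^{-2}\dot u\int_0^su^2+\dot y\int_0^suy$. Now use $x^2=1-u^2/\rho^2-y^2$ and $(u\dot y-\dot uy)\dot{\vphantom{y}}=\rho^2uy$.
\end{proof}

In the plane $y=0$. Write $I=\int_0^su^2$. For $\lambda=0$ and $k<1$, the wide elasticae of \cite{ABLMS}, we get $kF=C(DI+k^2SC)$. So $s_*=K$ and $T(\gamma)=\Lambda(\gamma)$, and the lower bound in part (1) is attained. For $\mu=0$ and $k<1$, the narrow elasticae, we get $F=kD(CI+SD)$, so $K<s_*<2K$. These are the cut times of \cite{S1,S2}.

\subsection{Small amplitude}
\begin{lemma}\label{lem:small}
Fix $\lambda,\mu$ with $0<\mu<1$. Let $J(s)=\int_0^s\cos t\cos\mu t\,dt$, and let $s_\mu$ be the first positive zero of $J(s)\cos\mu s$. Then $\liminf_{a\to0}s_*\ge s_\mu$. If $\mu\ge1/3$, then $s_\mu=\pi/(2\mu)$. If $\mu<1/3$, then $J(s_\mu)=0$, and $s_\mu$ is the only root of $\tan s=\mu\tan\mu s$ in $(\pi,3\pi/2)$.
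\end{lemma}

\begin{proof}
By \eqref{eq:q}, as $a\to0$ we have $q_0=\cos\mu s+O(a)$, $q_2=O(a)$, $q_1=O(a)$ and $q_1^\circ=aJ(s)+O(a^2)$, uniformly on bounded intervals. So $F/a\to J(s)\cos\mu s$. Since $s_*\ge K\ge\pi/2$, the first assertion follows.

The function $J$ increases on $(0,\pi/2)$ and then decreases up to the smaller of $3\pi/2$ and $\pi/(2\mu)$. Also
$$(1-\mu^2)J(s)=\sin s\cos\mu s-\mu\cos s\sin\mu s .$$
If $\mu\ge1/3$ this is nonnegative at $\pi/(2\mu)$. If $\mu<1/3$ it is positive at $\pi$ and negative at $3\pi/2$.
\end{proof}

In $\R^3$ take $\mu=1/3$ and let $a\to0$. Then $s_\mu=3\pi/2$ and $K\to\pi/2$, so $T(\gamma)/\Lambda(\gamma)=s_*/K\to3$. This completes part (1).

\subsection{Uniqueness and metric lines}
For part (2), take a minimizer joining the two placements. It is not a turn, since $\bb_0=\bb_1$ would make the two distances equal. If it is a straight ride, it is a proper subarc of a minimizing path, because its front track is a geodesic of $M$. Otherwise its length is at most $T(\gamma)$, and is not equal to $T(\gamma)$ by part (1). So it is again a proper subarc of a minimizing path. Lemma \ref{lem:unique} gives uniqueness.

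For part (3), a path whose front track is a geodesic of $M$ is a metric line, by the definition of length. So is its flip. Conversely, turns are periodic, and geodesics with $k<1$ have $T(\gamma)<\infty$ by Proposition \ref{prop:first}. This leaves the straight rides and the geodesics with $k=1$. Up to the flip, both have $p=\nu r$. Let $\vv_\ff=\nu_0\vv-\kappa\bb$ be the direction of the frame at $\ff$. By \eqref{eq:frame} and \eqref{eq:geod}, the covariant acceleration of the front wheel is
\begin{equation}\label{eq:acc}
\big((p-\nu_0r)\cdot r\big)\,\vv_\ff-u\textstyle\sum_j(p_j-\nu_0r_j)\nn_j .
\end{equation}
Here $\nu_0=\nu$, so it vanishes. \qed

\section{Loose ends}

\subsection{Front tracks on $S^2$ and $H^2$}
It is asked at the end of \cite{ABLMS} whether the front tracks of geodesics are still elasticae on the sphere and the hyperbolic plane. They are. For $n=2$ and unit speed, \eqref{eq:acc} shows that the front track has signed curvature $\varkappa=\nu_0r-p$. Put $\tilde\varkappa=\nu_0r+p$. By \eqref{eq:geod}, $\dot\varkappa=\nu_0u\varkappa$, the product $\varkappa\tilde\varkappa$ is constant, and
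$$\ddot\varkappa+\tfrac12\varkappa^3+\big(\tfrac12\varkappa\tilde\varkappa-\nu^2\big)\varkappa=0 .$$
The last equation is that of elasticae. The first shows that $\varkappa$ vanishes identically or nowhere.

\subsection{Remaining questions}
On the sphere Theorem \ref{thm:1} gives the cut time as the earlier of two times, and we have not described the parameters for which each comes first. The cut points of non-steady geodesics are parametrized by \eqref{eq:L} with $s=s_*$; a description by inequalities in the end placements would be welcome. Finally, the system \eqref{eq:frame} makes sense for $\kappa>1$, where it no longer describes a bicycle. We have not treated that range for $n\ge3$.

\appendix
\section{Proof of Theorem \ref{thm:3}}

Take unit speed. The length of a bike path is at least the distance travelled by its back wheel. So a straight ride minimizes as long as its back track does in $M$. On the sphere the ride is periodic, and after half a period it is shorter to ride backwards.

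The other steady geodesics are periodic with period $2\pi$, so they do not minimize beyond length $\pi$. For a turn, length equals the angle turned. Let $0\le\kappa\le1$. Along any unit speed bike path, $\vv$ moves on the unit sphere of the ambient Euclidean space with speed $(\kappa u^2+|r|^2)^{1/2}\le1$. Along the geodesics in question it follows a great circle with speed $1$. So they minimize up to length $\pi$.

There remain the turns for $\kappa<0$. Consider the planar geodesics \eqref{eq:param} with $\lambda=0$ and $\mu=c=1/\nu$. They converge to a turn as $a\to0$. Limits of minimizing arcs are minimizing. So by Theorem \ref{thm:1} and Lemma \ref{lem:small}, the turn minimizes up to the angle $2s_\mu/\nu$. For $\nu\le3$ this angle is $\pi$, and we are done. For $\nu>3$ it is the angle $\theta$ of the statement, and we must show that the turn minimizes no further.

The same formulas define geodesics in $H^2$ for small $a$ of either sign, smoothly in $a$. Take their arcs with $\tau=\pi/2$ and $s=s_\mu$, moved so as to start at a common placement. They all have length $\theta$, and they end at $L(\tau,s)$. The quantities $q_0,q_3,\sigma_1,\sigma_2,\sigma_3,\Delta$ are even in $a$, and $q_1,q_2$ are odd. At $a=0$ we have $\sigma_2=0$ and $\partial_aq_1=\eps J(s_\mu)=0$. So $\partial_aL=0$ at $a=0$, by \eqref{eq:L}. On the other hand, the initial momentum $(u,r,p)$ has the nonzero $a$-derivative $(\sin(\tau-s),0,\nu\cos(\tau-s))$.

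Thus the end of the turn through $\theta$ is conjugate to its start. For $n=2$ the structure on $Q$ is contact, and a geodesic of a contact sub-Riemannian manifold is not minimizing beyond a conjugate point \cite[Chapter 8]{ABB}. So a longer turn is not minimizing in $H^2$, and hence not in $H^n$. \qed

\end{document}
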